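\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Nonlinear Stability of Deflagration Waves for the One-dimensional Viscous Radiative and Reactive Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large-time theory of the one-dimensional viscous radiative and reactive gas with large data has so far assumed a finite amount of fuel. When fresh fuel fills a half-line, the expected asymptotic state is a combustion front, and the stability of the subsonic fronts, called deflagrations or flames, has remained open for the compressible Navier--Stokes equations. We prove that flames of small Mach number are nonlinearly asymptotically stable in $H^1(\R)$, up to a shift, whenever their isobaric limit is spectrally stable. We verify this condition for Lewis numbers close to one, with arbitrary heat release and arbitrary ignition-type kinetics. For the polytropic gas the perturbation may have any prescribed $H^1$ size, provided the Mach number is small in terms of that size. The key point is a pair of space-time estimates near the flame: an interaction estimate for sound waves and a duality estimate for the entropy and the fuel.
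\end{abstract}

\section{Introduction}
We study a viscous, heat-conducting gas in which radiation is in equilibrium with matter and a one-step exothermic reaction takes place. In Lagrangian coordinates $(t,x)\in\R^+\times\R$ its motion is governed by
\begin{equation}\label{sys}
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
e_t+pu_x&=\frac{\mu u_x^2}{v}+\Big(\frac{\kappa\theta_x}{v}\Big)_x+q\ep^2\Phi(\theta)z,\\
z_t&=(Dz_x)_x-\ep^2\Phi(\theta)z.
\end{aligned}
\end{equation}
The unknown $W=(v,u,\theta,z)$ consists of the specific volume, the velocity, the temperature and the mass fraction of fuel. The pressure and the internal energy are
\begin{equation}\label{eos}
p=\frac{R\theta}{v}+\frac{a\theta^4}{3},\qquad e=C_v\theta+av\theta^4,
\end{equation}
with $R,C_v>0$ and $a\ge0$. The viscosity $\mu$ and the heat release $q$ are positive constants, while $\kappa$ and $D$ are smooth positive functions of $(v,\theta)$. The laws $\kappa=\kappa_1+\kappa_2v\theta^b$ and $D=d/v^2$ of Liao and Zhao \cite{LZ} are included.

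We prescribe a fresh state $W_+=(v_+,0,\theta_+,1)$ at $x=+\infty$. This must be an equilibrium, so, as is customary, the rate is cut off at an ignition temperature $\theta_i>\theta_+$. Thus $\Phi$ is smooth, vanishes for $\theta\le\theta_i$, and is positive for $\theta>\theta_i$. A truncated Arrhenius law is the basic example. The number $\ep^2$ measures the reaction rate, and the flame will have Mach number of order $\ep$.

Earlier work falls into three groups.
\begin{itemize}
\item \emph{Finite amount of fuel.} For the inert polytropic gas, Jiang \cite{J} and Li and Liang \cite{LL} obtained time-uniform bounds and convergence to equilibrium for large data. Liao and Zhao \cite{LZ} did so for the radiative and reactive gas with $z(0,\cdot)\in L^1$; see also \cite{Liao}. They proposed to study next the stability of wave patterns under large perturbations. Results of that kind concern inert waves; see \cite{GHL,HW} and, recently, \cite{LiLiu,ZZ}.
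\item \emph{Combustion fronts in compressible flow.} Viscous detonation and deflagration profiles were constructed by Gasser and Szmolyan \cite{GS}. For strong detonations, Texier and Zumbrun \cite{TZ} showed that an Evans function condition implies nonlinear stability. Undercompressive combustion fronts have been treated in simplified models \cite{LY,Sz,LRTZ}. The stability of deflagrations for the reactive Navier--Stokes equations is listed as an open problem in Zumbrun's survey \cite{Zu}.
\item \emph{Flames without acoustics.} Existence and stability are well developed for reaction-diffusion models, in which sound is removed by assumption; see \cite{BNS,Sa,GLS}.
\end{itemize}
This leaves the question: {\it is a flame stable as a solution of the full compressible system, and can it survive a large disturbance?} We answer both parts affirmatively at small Mach number, which is the regime of laminar flames.

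To state the results, let $p_+=p(v_+,\theta_+)$ and parametrize the isobar $p=p_+$ by the enthalpy $g=e+p_+v$. On it, set
\[
c_p=\frac{dg}{d\theta}>0,\qquad \Lambda=\frac{\kappa}{vc_p}.
\]
The ratio $\Lambda/D$ is the Lewis number. Let $g_+$ be the enthalpy of the fresh gas and $\theta_b$ the temperature at $g=g_++q$. We assume $\theta_i<\theta_b$. In the variables $X=\ep x$, $T=\ep^2t$, the formal limit of \eqref{sys} is
\begin{equation}\label{iso}
g_T=(\Lambda g_X)_X+q\Phi z,\qquad z_T=(Dz_X)_X-\Phi z,
\end{equation}
where $\Lambda,D,\Phi$ are functions of $g$. Our hypothesis involves only this reaction-diffusion system.

\medskip\noindent{\bf (H)} {\it System \eqref{iso} has a traveling wave $Y^0=(g^0,z^0)(X-c_0T)$, $c_0>0$, converging exponentially to $(g_++q,0)$ at $-\infty$ and to $(g_+,1)$ at $+\infty$. For small $\eta>0$, the linearization $L$ about it in the moving frame, acting on $L^2_\eta=L^2(e^{2\eta X}dX)$, has no spectrum in $\operatorname{Re}\lambda\ge0$ except an algebraically simple eigenvalue at $0$.}

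\begin{theorem}\label{T1}
Assume {\rm(H)}. There are $\ep_0,\delta,C>0$ such that the following holds for $0<\ep\le\ep_0$.

System \eqref{sys} has a traveling wave $\bar W(x-st)$ with $s=\ep c_0+O(\ep^3)$. It joins a burnt state $(v_-,u_-,\theta_-,0)$, $\theta_-=\theta_b+O(\ep^2)$, to $W_+$.

If $\|W_0-\bar W\|_{H^1}\le\delta$ and $0\le z_0\le1$, then \eqref{sys} has a unique global strong solution with initial value $W_0$. It satisfies
\begin{equation}\label{pt}
C^{-1}\le v,\theta\le C,\qquad 0\le z\le1 .
\end{equation}
There is a $C^1$ shift $h(t)$ with $h(0)=0$ for which $\tilde W=W-\bar W(x-st-h(t))$ obeys
\begin{equation}\label{main}
\sup_{t\ge0}\|\tilde W\|_{H^1}^2+\int_0^\infty\Big(\|\tilde v_x\|_{L^2}^2+\|(\tilde u,\tilde\theta,\tilde z)_x\|_{H^1}^2+\ep^{-1}\dot h^2\Big)dt\le C\|W_0-\bar W\|_{H^1}^2 .
\end{equation}
Moreover, for every $r\in(2,\infty]$,
\begin{equation}\label{lim}
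\lim_{t\to\infty}\big(\|\tilde W(t)\|_{L^r}+\|\tilde W_x(t)\|_{L^2}+|\dot h(t)|\big)=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Assume {\rm(H)}, and let $a=0$ and $\kappa$ be constant. For every $M\ge1$ there is $\ep_M>0$ such that, for $0<\ep\le\ep_M$, the conclusions of Theorem \ref{T1} hold for all data with
\begin{equation}\label{data}
\|W_0-\bar W\|_{H^1}\le M,\qquad v_0,\theta_0\ge M^{-1},\qquad 0\le z_0\le1 .
\end{equation}
The constant $C$ then depends on $M$, but not on $\ep$.
\end{theorem}

\begin{theorem}\label{T3}
If $D=\Lambda$ on the isobar, then {\rm(H)} holds for every $q$ and $\Phi$ as above. Hypothesis {\rm(H)} persists under $C^4$-small changes of $\Lambda,D,\Phi$ that keep $\Phi=0$ near the fresh state. In particular, it holds whenever the Lewis number is sufficiently close to one in $C^4$.
\end{theorem}

\begin{remark} We comment on the scope of these theorems.
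\begin{itemize}
\item The wave is not weak: its jumps in $v$ and $\theta$ are of order one and grow with $q$. The radiation constant in Theorem \ref{T1} is arbitrary. No spatial localization or zero-mass condition is imposed on the perturbation.
\item For the polytropic gas, Lewis number one means $D=\kappa/(c_pv)$. Theorems \ref{T2} and \ref{T3} then give large-data stability with no spectral assumption.
\item For general Lewis numbers, and in particular for $D=d/v^2$ with large $q$, hypothesis (H) has to be checked separately. Some such condition is to be expected, since flames with large Lewis number can pulsate \cite{MO}.
\item Estimate \eqref{main} gives $h(t)=o(\sqrt t)$. We do not claim that $h$ converges, and we do not treat flames whose Mach number is of order one.
\end{itemize}
\end{remark}

We now describe the difficulty and the method. The relative entropy inequality around the flame contains an error $\ep^2\int e^{-2\eta\ep|x|}|\tilde W|^2dx$, in coordinates centered at the flame. It has no sign and is as large as the dissipation. For a shock, such terms are handled by compressivity. A flame is subsonic on both sides, so sound enters and leaves it in both directions, and that mechanism is absent. We bound the time integral of the error directly.
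\begin{itemize}
\item[(i)] For pressure and velocity we prove a local energy estimate that gains a factor $\ep$. Scattering of sound by entropy disturbances far from the flame gives a cubic term that the dissipation does not control. We absorb it by building the entropy disturbance into the multiplier. This is in the spirit of the interaction functionals of Glimm and Bony \cite{Bo} and of the weighted estimate in \cite{HLM}.
\item[(ii)] For entropy and fuel we test the equations with a solution of the adjoint isobaric problem. Exponential weights, as in \cite{Sa,GLS}, are needed only for the test function. The momentum equation turns the leading acoustic coupling into a time derivative, which is small on the scale of the flame. Translation is removed by a dynamical shift, as in \cite{KVW}.
\item[(iii)] Every nonlinear error in (i) and (ii) carries a positive power of $\ep$. Hence the resulting entropy bound does not depend on the assumed pointwise bounds for $v$ and $\theta$.
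\item[(iv)] For large data we recover those pointwise bounds by local comparison with inert solutions, restarted at times of small dissipation. Restarting at such times is also used in \cite{LZ}.
\end{itemize}

Section 2 constructs the wave, proves Theorem \ref{T3} and studies the adjoint problem. Section 3 contains the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 4.

\medskip\noindent{\bf Notations:} $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the norms of $L^2(\R)$, $H^1(\R)$ and $L^\infty(\R)$. We write $k=\kappa/v$, and $S=C_v\ln\theta+\frac43av\theta^3+R\ln v$ is the entropy. Constants $C$ depend only on the coefficient functions and on $W_+$. Further dependence is shown by subscripts. No constant depends on $\ep$ or on time.

\section{The wave and its isobaric limit}
We begin with the existence of the wave, using geometric singular perturbation theory as in \cite{GS}.

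\begin{lemma}\label{Lprof}
Assume {\rm(H)}. For small $\ep$ there is a traveling wave as in Theorem \ref{T1}, with $s=\ep c_\ep$ and $0\le\bar z\le1$. As a function of $X=\ep(x-st)$, its part $(\bar v,\bar\theta,\bar z)$ is $O(\ep^2)$-close in $C^3$ to the isobaric wave. Moreover, for some $\eta_0>0$ and $j=1,2,3$,
\begin{equation}\label{prof}
|c_\ep-c_0|+\|\bar p-p_+\|_{C^3}\le C\ep^2,\qquad
|\partial_X^j(\bar v,\bar u/\ep,\bar\theta,\bar z)|\le Ce^{-\eta_0|X|}.
\end{equation}
\end{lemma}
\begin{proof}
Put $s=\ep c$, $\zeta=z+Dz_X/c$ and $P(v)=p_++s^2(v_+-v)$. Integrating the conservation laws from $+\infty$ gives $u=s(v_+-v)$ and
\begin{equation}\label{ode}
\begin{gathered}
\ep^2c\mu v_X/v=P(v)-p,\qquad Dz_X=c(\zeta-z),\qquad c\zeta_X=\Phi z,\\
k\theta_X=c\big[e_++\tfrac12(v_+-v)(P(v)+p_+)+q(1-\zeta)-e\big].
\end{gathered}
\end{equation}
Since $p_v<0$, the critical manifold $p=p_+$ is normally hyperbolic. By Fenichel's theorem \cite{Fe}, a compact part of it containing the isobaric wave persists as a locally invariant graph over $(\theta,z,\zeta)$. The graph is $C^5$ jointly with $(\ep^2,c)$ and contains all nearby equilibria. At $\ep=0$ the reduced flow is the traveling wave system of \eqref{iso}.

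For that flow the burnt equilibrium is hyperbolic. The enthalpy direction is stable, and the $(z,\zeta)$ block has determinant $-\Phi(\theta_b)/D<0$. Its unstable manifold is therefore a curve, which at $(\ep,c)=(0,c_0)$ contains the isobaric wave.

In $\{\theta<\theta_i\}$ the variable $\zeta$ is constant, and a curve of equilibria parametrized by $\zeta$ attracts exponentially. So, for $(\ep,c)$ near $(0,c_0)$, the unstable curve ends at an equilibrium with $\zeta=\zeta_\infty(\ep^2,c)$. This is the fresh state exactly when $\zeta_\infty=1$.

Suppose $\partial_c\zeta_\infty(0,c_0)=0$. Then the $c$-derivative of the orbit decays exponentially at both ends and solves $L\,\partial_cY=-Y^0_X$. This contradicts (H). The implicit function theorem now gives $c_\ep$ and the wave. The estimates follow from smooth dependence, the uniform spectral gaps at the end points, and the first equation in \eqref{ode}. The maximum principle gives $0\le\bar z\le1$.
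\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\operatorname{Re}\lambda\ge0$. The spatial exponents of $L-\lambda$ at $\pm\infty$ solve
\[
\Lambda\nu^2+c_0\nu=\lambda\qquad\text{or}\qquad D\nu^2+c_0\nu=\lambda+\Phi .
\]
Each equation has one root with $\operatorname{Re}\nu\ge0$. The other has $\operatorname{Re}\nu\le-c_0/\Lambda$, respectively $\operatorname{Re}\nu\le-c_0/D$. Hence, for small $\eta>0$, the operator $L-\lambda$ is Fredholm of index zero on $L^2_\eta$, and its generalized eigenfunctions do not depend on $\eta$.

Let $D=\Lambda$. On $g+qz=g_++q$, system \eqref{iso} reduces to
\[
z_T=(\Lambda z_X)_X-f(z),\qquad f(z)=z\,\Phi(g_++q-qz).
\]
After the change of variable $dX/\Lambda$, its profile equation is the classical one with an ignition nonlinearity. It has a solution with $c_0>0$ and $z^0_X>0$, converging exponentially \cite{BNS}.

Set $\rho=\exp\int_0^Xc_0/\Lambda$. By the location of the exponents, generalized eigenfunctions and their derivatives belong to $L^2(\rho\,dX)$. For an eigenfunction $(\tilde g,\tilde z)$, the combination $H=\tilde g+q\tilde z$ solves $\lambda\rho H=(\rho\Lambda H')'$. Multiplying by the complex conjugate of $H$ and integrating gives $H=0$.

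Write next $\tilde z=z^0_Xy$ and $\varrho=\rho\Lambda(z^0_X)^2$. The remaining equation is $\lambda\varrho y=(\varrho\Lambda y')'$. The same integration gives $\lambda=0$ and $y$ constant. A generalized eigenfunction at $0$ would have $H=0$ and $(\varrho\Lambda y')'=\varrho$, whence $\int\varrho=0$, which is impossible. This proves (H).

Under a small change of the coefficients, the shooting argument of Lemma \ref{Lprof} continues the wave. The sectorial operator $L$ then changes by a relatively bounded operator with small bound. Its simple eigenvalue stays at $0$ by translation invariance, and the rest of the spectrum stays in $\operatorname{Re}\lambda<0$.
\end{proof}

To compare \eqref{sys} with \eqref{iso}, we extend $g$ off the isobar. Each isentrope meets $p=p_+$ at exactly one point. Let $g$ and $\hat\theta$ be the enthalpy and the temperature at that point. Then $dg=\hat\theta\,dS$, and $(p,g)\in(0,\infty)^2$ are global thermodynamic coordinates. We write $v=V(p,g)$, so that $V_p<0$. The energy equation reads
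\[
\theta S_t=Q:=(k\theta_x)_x+\mu u_x^2/v+q\ep^2\Phi z .
\]
Thus $g_t=\vartheta Q$, where $\vartheta=\hat\theta/\theta$ equals $1$ on the isobar. For $Y=(g,z)$ we obtain
\begin{equation}\label{Yeq}
Y_t=(\mathsf DY_x+\Gamma p_xe_1)_x+\mathcal Q\,e_1+\ep^2\Phi z\,(q\vartheta,-1),\qquad e_1=(1,0).
\end{equation}
Here $\mathsf D=\operatorname{diag}(\vartheta k\,\partial_g\theta,D)$ and $\Gamma=\vartheta k\,\partial_p\theta$ are functions of $(p,g)$. The term
\[
\mathcal Q=-k\theta_x\vartheta_x+\vartheta\mu u_x^2/v
\]
is a quadratic form in $(g_x,p_x,u_x)$ whose $g_x^2$ coefficient vanishes at $p=p_+$.

Freeze $(p,u)=(\bar p,\bar u)$ in \eqref{Yeq}, linearize in $Y$ at the wave, and pass to $X=\ep(x-st)$, $T=\ep^2t$. This gives an operator
\[
L^\ep y=(\bar{\mathsf D}y_X+B_1y)_X+c_\ep y_X+B_2y_X+B_3y .
\]
Fix $\ell\in C_c^\infty(\R)$ with $\int\ell z_X^0\,dX=1$. Fix also $\eta\le\eta_0/4$ so small that (H) applies; one more smallness condition on $\eta$ appears in Lemma \ref{Lent}. Put
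\[
w=e^{-2\eta|X|},\qquad \mathcal A y=L^\ep y-\bar Y_X\int\ell\,y_2\,dX .
\]
By Lemma \ref{Lprof}, $L^\ep-L$ is relatively bounded with bound $O(\ep^2)$. The coefficients $B_1,B_2$ and their derivatives are $O(w)$, and $B_3=O(w+\one_{X<0})$.

\begin{lemma}\label{Ladj}
Let $\Psi$ solve $-\Psi_T-\mathcal A^*\Psi=wf$ on $[0,T_1]$ with $\Psi(T_1)=0$, where the adjoint is taken in $L^2(dX)$. Then, uniformly in $T_1$ and small $\ep$,
\[
\sup_T\|\Psi\|_{H^1(dX)}^2+\iint\big(|\Psi_X|^2+|\Psi_{XX}|^2+|\Psi_T|^2+w|\Psi|^2\big)dXdT\le C\iint w|f|^2dXdT .
\]
\end{lemma}
\begin{proof}
At $\ep=0$ we have $\mathcal AY^0_X=-Y^0_X$, and $\mathcal A$ coincides with $L$ on the quotient by this vector. So the spectrum of the sectorial operator $\mathcal A$ on $L^2_\eta$ lies in $\operatorname{Re}\lambda<0$. For small $\ep$ its semigroup therefore decays exponentially, with uniform constants. Duality, Duhamel's formula and $e^{-2\eta X}w\le1$ give
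\begin{equation}\label{adjw}
\iint e^{-2\eta X}|\Psi|^2\le C\iint w|f|^2 .
\end{equation}

Now multiply the equation by $\Psi$, without a weight. The term $c_\ep\Psi_X$ integrates to zero. Since $w$ and $\one_{X<0}$ are at most $e^{-2\eta X}$, the other lower-order terms are bounded by
\[
\tfrac12\int\bar{\mathsf D}\Psi_X\cdot\Psi_X+C\int\big(e^{-2\eta X}|\Psi|^2+w|f|^2\big).
\]
With \eqref{adjw}, this controls $\sup\|\Psi\|^2$ and $\iint|\Psi_X|^2$. It follows that $\Psi_T+\bar{\mathsf D}\Psi_{XX}$ is bounded in space-time $L^2$. Multiplication by $\Psi_{XX}$ gives the remaining bounds.
\end{proof}

\section{Some a priori estimates}
Let $W$ be a strong solution on $[0,t_1]$ with $W_0-\bar W\in H^1$ and $0\le z_0\le1$. The maximum principle gives $0\le z\le1$. Define the shift by the Lipschitz differential equation
\begin{equation}\label{shift}
\dot h=-\ep^2\int\ell(X)\big(z-\bar z(X)\big)dx,\qquad h(0)=0,\qquad X=\ep\big(x-st-h(t)\big).
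\end{equation}
From now on a bar denotes evaluation on the shifted wave, $\tilde f=f-\bar f$, and $T=\ep^2t$. The derivative $\partial_t$ is taken at fixed $x$. We put
\[
\pi=\tilde p,\qquad \psi=\tilde u,\qquad U=(\pi,\psi,\tilde Y),\qquad \Sigma=\frac{\mu u_x}{v}-\frac{\mu\bar u_x}{\bar v},\qquad r=\Phi(\theta)z .
\]
The perturbation satisfies
\begin{equation}\label{pert}
\begin{aligned}
\tilde v_t&=\psi_x+\dot h\bar v_x,&\qquad \psi_t+\pi_x&=\Sigma_x+\dot h\bar u_x,\\
\tilde S_t&=Q/\theta-\bar Q/\bar\theta+\dot h\bar S_x,&
\tilde z_t&=(D\tilde z_x+\tilde D\bar z_x)_x-\ep^2\tilde r+\dot h\bar z_x .
\end{aligned}
\end{equation}

Fuel behind the flame is measured with the weight
\[
m=\big(e^{-\eta T}+\min\{1,e^{2\eta X}\}\big)^{-1}\ge\tfrac12 .
\]
We introduce
\begin{align*}
\cM(t)&=\ep^2\int\big(w|U|^2+|U|^6\big)dx+\ep^2\int_{X<0}\big(m\tilde z^2+m^{-1}|U|^2\big)dx,\\
\cG(t)&=\|U_x\|^2+\cM(t),\\
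\cN&=\sup_{[0,t_1]}\|U\|_1^2+\int_0^{t_1}\big(\cG+\|(\psi,\tilde\theta,\tilde z)_{xx}\|^2\big)dt .
\end{align*}
Throughout this section we assume
\begin{equation}\label{boot}
K^{-1}\le v,\theta\le K,\qquad \cN\le N .
\end{equation}
Constants $C_K$ depend on $K$, and constants $C_N$ on both $K$ and $N$. Neither $K$ nor $N$ is small. Under \eqref{boot}, $|U|$ and $|\tilde W|$ are comparable, and so are $|U_x|+\ep w|U|$ and $|\tilde W_x|+\ep w|\tilde W|$.

By \eqref{shift}, $|\tilde z|\le1$ and \eqref{prof},
\begin{equation}\label{small}
\begin{gathered}
|\dot h|\le C\ep,\qquad \ep^{-1}\dot h^2\le C\ep^2\int w\tilde z^2dx,\\
|\bar W_x|\le C\ep w^2,\qquad |\bar W_t|+|\bar W_{xx}|+|\bar u_x|+|\bar Q|\le C\ep^2w^2 .
\end{gathered}
\end{equation}
Since $\int w\,dx=C/\ep$, it follows that for any function $f$
\begin{equation}\label{hdot}
\ep|\dot h|\int w|f|\,dx\le C\ep^2\int w(\tilde z^2+f^2)\,dx .
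\end{equation}

Fix $\delta_0,X_0>0$ such that, wherever $|U|\le\delta_0$, the state lies in a fixed compact set and
\[
\Phi(\theta)=0\ \text{ if }X\ge X_0,\qquad \Phi(\theta)\ge\tfrac12\Phi(\theta_b)\ \text{ if }X\le-X_0 .
\]
Let $\one_*$ be the indicator of $\{|U|>\delta_0\}$. Then $(1+|U|^2)\one_*\le C|U|^6$. From $\tilde r=\Phi(\theta)\tilde z+\tilde\Phi\bar z$ we get
\begin{equation}\label{react}
|\tilde r|\le C\big(w|U|+|\tilde z|\one_{X<0}\big)+C_K\one_* .
\end{equation}

The two local quantities to be estimated are
\[
J=\ep^2\int_0^{t_1}\!\!\int w(\pi^2+\psi^2)\,dxdt,\qquad I=\ep^2\int_0^{t_1}\!\!\int w|\tilde Y|^2dxdt .
\]
The first lemma expresses the fact that sound crosses the flame quickly.

\begin{lemma}\label{Lac}
Under \eqref{boot}, $J\le C_N\ep\cN$.
\end{lemma}
\begin{proof}
By \eqref{Yeq}, $\tilde g_t=F_x+G$, where $F=\vartheta k\theta_x-\bar\vartheta\bar k\bar\theta_x$ and
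\[
|F|\le C_K(|U_x|+\ep w|U|),\qquad
|G|\le C_K\big(|U_x|^2+\ep w|U_x|+\ep^2w|U|+\ep w|\dot h|+\ep^2|\tilde r|\big).
\]
Thus \eqref{hdot} and \eqref{react} imply
\begin{equation}\label{FG}
\|F\|^2+\|\Sigma\|^2+\int|U||G|\,dx\le C_N\cG .
\end{equation}

Define
\[
\varpi=V(\bar p,\bar g)-V(p,\bar g),\qquad \Pi=\int_{\bar p}^p\big(V(\bar p,\bar g)-V(p',\bar g)\big)dp' .
\]
Then $|\varpi|\le C_K|\pi|$, $\Pi\ge\pi^2/C_K$, and $\Pi_x=\varpi\pi_x+O_K(\ep w\pi^2)$. Differentiating $v=V(p,g)$ and $\bar v=V(\bar p,\bar g)$ in time and subtracting, we find
\[
V_p\pi_t=\tilde v_t-V_g\tilde g_t+O_K(\ep^2w|U|).
\]
Consequently
\[
\varpi_t=-j\big(\psi_x+\dot h\bar v_x-V_g\tilde g_t\big)+O_K(\ep^2w|U|),\qquad
j=\frac{V_p(p,\bar g)}{V_p(p,g)}=1+O_K(\tilde g).
\]
Together with the momentum equation, this yields
\begin{equation}\label{mom}
(\varpi\psi)_t+\big(\tfrac12\psi^2+\Pi\big)_x
=(1-j)\psi\psi_x+jV_g\psi F_x+\varpi\Sigma_x+O_K(\ep w\pi^2)+G_1,
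\end{equation}
where $\int|G_1|dx\le C_N\cG$.

For a constant $\beta\ge1$, take the multiplier
\[
\chi(t,x)=\exp\int_{-\infty}^x\big(\beta\ep w+\tilde g^2\big)dx',\qquad \chi_x=\chi(\beta\ep w+\tilde g^2).
\]
Choose $\beta=\beta(K)$ so that the term $O_K(\ep w\pi^2)$ in \eqref{mom} is at most $\frac14\beta\ep w\Pi$ in absolute value. Then $1\le\chi\le C_N$ and $\chi_x\le C_N$. Moreover,
\[
\frac{\chi_t}{\chi}=-\beta\ep(s+\dot h)w+2\tilde gF+2\int_{-\infty}^x(\tilde gG-\tilde g_xF)\,dx' .
\]
Since $\varpi$ is bounded and $\int|\varpi\psi|\le C_N$, estimate \eqref{FG} gives
\[
\int|\chi_t\varpi\psi|+\int\chi|(1-j)\psi\psi_x|\le\frac1{16}\int\chi\tilde g^2\psi^2+C_N\cG .
\]
Integration by parts, Young's inequality and \eqref{FG} also give
\[
\Big|\int\chi\big(jV_g\psi F_x+\varpi\Sigma_x\big)\Big|\le\frac18\int\chi_x\big(\tfrac12\psi^2+\Pi\big)+C_N\cG .
\]
Multiplying \eqref{mom} by $\chi$, we arrive at
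\[
\frac12\int\chi_x\big(\tfrac12\psi^2+\Pi\big)dx\le\frac d{dt}\int\chi\varpi\psi\,dx+C_N\cG .
\]
Integration in time bounds $\ep\iint w(\pi^2+\psi^2)$ by $C_N\cN$, which is the claim.
\end{proof}

The next lemma is the only a priori estimate that uses spectral stability. It is essential that the constant in front of the initial data does not depend on $K$ or $N$.

\begin{lemma}\label{Ldual}
Under \eqref{boot}, $I\le C\|\tilde Y(0)\|^2+C_N\ep\cN$.
\end{lemma}
\begin{proof}
Let $\partial_\tau=\partial_t+(s+\dot h)\partial_x$ be the time derivative at fixed $X$. Expand \eqref{Yeq} at the wave. By \eqref{shift}, the term $\dot h\bar Y_x$ is exactly the rank-one part of $\ep^2\mathcal A\tilde Y$. Hence
\begin{equation}\label{Ylin}
\partial_\tau\tilde Y-\ep^2\mathcal A\tilde Y=(\bar\Gamma\pi_x)_xe_1+\dot h\tilde Y_x+(F_1+F_2)_x+F_3+F_4 .
\end{equation}

Here $F_1,F_3$ collect the remaining terms linear in $(\pi,\psi)$. The linearization of $\mathcal Q$ contains a term $\ep B(X)\pi_x$ with $B,B'=O(w)$, which we write as $(\ep B\pi)_x-\ep^2B'\pi$. Therefore
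\[
|F_1|\le C\ep w|\pi|,\qquad |F_3|\le C\ep^2w(|\pi|+|\psi_x|).
\]
The nonlinear remainders satisfy
\begin{align*}
|F_2|&\le C_K\big(|U||U_x|+\ep w|U|^2\big),\\
|F_4|&\le C_K\big(|U_x|^2+\ep w|U||U_x|+\ep^2w|U|^2+\ep^2|\tilde z||U|\one_{X<0}+\ep^2|U|^6\big).
\end{align*}
The last term covers any reaction triggered ahead of the flame, which is possible only where $|U|>\delta_0$. In particular,
\[
\|F_2\|_{L^1}\le C_N\cG^{1/2},\qquad \|F_4\|_{L^1}\le C_N\cG .
\]

Apply Lemma \ref{Ladj} with $f=\tilde Y$ and $T_1=\ep^2t_1$. Its right-hand side is $C\ep I$. Returning to the variables $(t,x)$ and using Sobolev's inequality, we get
\begin{equation}\label{Psi}
\begin{aligned}
\sup_t\|\Psi\|^2+\iint\big(|\Psi_x|^2+\ep^2w|\Psi|^2\big)&\le CI,\\
\sup_t\|\Psi\|_\infty^2+\int\|\Psi_x\|_\infty^2dt&\le C\ep I,\\
\sup_t\|\Psi_x\|^2+\iint\big(|\Psi_{xx}|^2+|\partial_\tau\Psi|^2\big)&\le C\ep^2I .
\end{aligned}
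\end{equation}
Testing \eqref{Ylin} with $\Psi$ shows that $I$ equals $\int\Psi(0)\cdot\tilde Y(0)\,dx$ plus the pairing of $\Psi$ with the right-hand side of \eqref{Ylin}. The initial term is at most $C\sqrt I\,\|\tilde Y(0)\|$. By \eqref{Psi}, \eqref{small} and Lemma \ref{Lac},
\begin{align*}
\iint\big(|F_1||\Psi_x|+|F_3||\Psi|\big)&\le C\sqrt I\big(\sqrt J+\ep\sqrt{\cN}\big)\le C_N\sqrt{\ep\cN I},\\
\iint\big(|F_2||\Psi_x|+|F_4||\Psi|\big)&\le C_N\sqrt{\ep I}\big(\sqrt{\cN}+\cN\big)\le C_N\sqrt{\ep\cN I},\\
\int|\dot h|\,\|\tilde Y_x\|\,\|\Psi\|\,dt&\le C\sqrt{\ep\cN}\sqrt{\cN}\sqrt I\le C_N\sqrt{\ep\cN I}.
\end{align*}

It remains to estimate $\iint\bar\Gamma\Psi_{1x}\pi_x$. A direct bound would not be small, so we substitute
\[
\pi_x=-\partial_\tau\psi+(s+\dot h)\psi_x+\Sigma_x+\dot h\bar u_x .
\]
Since $\partial_\tau\bar\Gamma=0$ and $\Psi(t_1)=0$,
\[
\iint\bar\Gamma\Psi_{1x}\partial_\tau\psi=-\int\bar\Gamma\Psi_{1x}\psi\,dx\Big|_{t=0}+\iint(\bar\Gamma\psi)_x\,\partial_\tau\Psi_1 .
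\]
This is at most $C\ep\sqrt{\cN I}$ in absolute value, by the last line of \eqref{Psi}. The $\Sigma_x$ term equals $-\iint(\bar\Gamma\Psi_{1x})_x\Sigma$ and is at most $C_K\ep\sqrt{\cN I}$. The other two terms obey the same bound by \eqref{small}. Altogether,
\[
I\le\sqrt I\,\big(C\|\tilde Y(0)\|+C_N\sqrt{\ep\cN}\big). \qedhere
\]
\end{proof}

We can now close the basic energy estimate. The function $e(v,S)$ is strictly convex, because $p_v<0$ and $e_\theta>0$. Set
\begin{align*}
\cE&=\tfrac12\psi^2+\tilde e+\bar p\,\tilde v-\bar\theta\,\tilde S\ge0,\\
\mathcal V&=\int\Big(\frac{\mu\bar\theta\psi_x^2}{v\theta}+\frac{k\bar\theta\tilde\theta_x^2}{\theta^2}\Big)dx,\\
\cN_0&=\sup_{[0,t_1]}\int(\cE+m\tilde z^2)\,dx+\int_0^{t_1}\Big(\mathcal V+\int mD\tilde z_x^2\,dx+\cM\Big)dt .
\end{align*}

\begin{lemma}\label{Lent}
Under \eqref{boot}, for $\ep$ small in terms of $K$ and $N$,
\[
\cN_0\le C\Big(\int\cE(0)\,dx+\|U(0)\|^2\Big)+C_N\ep\cN .
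\]
\end{lemma}
\begin{proof}
A function of the state that is $O_K(|U|^2)$ is bounded by $C|U|^2+C_K|U|^6$. To see this, treat $|U|\le\delta_0$ and $|U|>\delta_0$ separately. We use this repeatedly, together with
\begin{equation}\label{six}
\|U\|_\infty^4+\int|U|^6dx\le C_N\|U_x\|^2 .
\end{equation}

The Gibbs relation gives
\[
\cE_t=\psi\psi_t-\pi\tilde v_t+\tilde\theta\tilde S_t+\big[\tilde\theta\bar S_t-\pi\bar v_t+\bar p_t\tilde v-\bar\theta_t\tilde S\big].
\]
The bracket is $(\bar v_t,\bar S_t)$ multiplied by the second-order Taylor remainder of $\nabla e$. Hence it is $O_K(\ep^2w|U|^2)$. Also,
\[
\tilde\theta\tilde S_t=\frac{\tilde\theta}{\theta}\Big[(k\tilde\theta_x+\tilde k\bar\theta_x)_x+\frac{\mu u_x^2}{v}-\frac{\mu\bar u_x^2}{\bar v}+q\ep^2\tilde r\Big]
-\frac{\tilde\theta^2}{\theta\bar\theta}\bar Q+\dot h\tilde\theta\bar S_x .
\]
Insert \eqref{pert} and integrate by parts. The terms quadratic in $(\psi_x,\tilde\theta_x)$ add up to $-\mathcal V$. The cross terms are of size $\ep w|U|(|\psi_x|+|\tilde\theta_x|)$ and are split by Young's inequality against $\mathcal V$. The shift and reaction terms are bounded by \eqref{hdot} and \eqref{react}. We obtain
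\begin{equation}\label{E1}
\frac d{dt}\int\cE+\frac12\mathcal V\le C\ep^2\int w|U|^2+C\ep^2\int_{X<0}\big(m\tilde z^2+m^{-1}|U|^2\big)+C_K\ep^2\int|U|^6 .
\end{equation}
On $X<0$ we have $m^{-1}=e^{-\eta T}+w$. Therefore
\begin{equation}\label{E2}
\int_{X<0}m^{-1}|U|^2\le\int w|U|^2+Ce^{-\eta T}\int(\cE+m\tilde z^2)+C_K\int|U|^6 .
\end{equation}

Next multiply the last equation in \eqref{pert} by $m\tilde z$. The weight satisfies
\[
m\le w^{-1},\qquad |m_X|\le2\eta m\one_{X<0},\qquad 0\le m_T\le\eta m\big(\one_{X<0}+e^{-\eta T}\big).
\]
After Young's inequality, the terms containing $m_t$ and $m_xD\tilde z\tilde z_x$ are at most
\[
\tfrac14mD\tilde z_x^2+\ep^2m\tilde z^2\big[(C\eta+4\eta^2D)\one_{X<0}+\eta e^{-\eta T}\big],
\]
with $C$ independent of $\eta$. We treat the part supported in $X<0$ in three regions.
\begin{itemize}
\item Where $X\le-X_0$ and $|U|\le\delta_0$, it is absorbed by half of the damping $\ep^2\Phi(\theta)m\tilde z^2$ if $\eta$ is small. This condition on $\eta$ does not involve $K$ or $N$.
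\item Where $-X_0\le X<0$ and $|U|\le\delta_0$, it is at most $C\ep^2w\tilde z^2$.
\item Where $|U|>\delta_0$, it is at most $C_K\ep^2\|U\|_\infty^4m\tilde z^2$.
\end{itemize}
For the forcing terms, note that $m|\bar z_x|\le C\ep w$, and that $m\bar z\le Cw$ on $X\le X_0$. On $X\ge X_0$, the weight $m$ is bounded and $|\tilde\Phi|\le C_K\one_*$. Using \eqref{hdot} and \eqref{six}, we conclude that
\begin{equation}\label{E3}
\begin{aligned}
\frac d{dt}\int m\tilde z^2&+\frac12\int mD\tilde z_x^2+\frac{\ep^2}{C}\int_{X<0}m\tilde z^2\\
&\le C\ep^2\int w|U|^2+\ep^2\big(Ce^{-\eta T}+C_N\|U_x\|^2\big)\int m\tilde z^2+C_K\ep^2\int|U|^6 .
\end{aligned}
\end{equation}

Add a large fixed multiple of \eqref{E3} to \eqref{E1}, use \eqref{E2} and \eqref{six}, and apply Gronwall's inequality. The Gronwall factor is $\exp(C+C_N\ep^2)$, which is at most $C$ for small $\ep$. Since $m\le1$ at $t=0$, this gives
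\[
\cN_0\le C\Big(\int\cE(0)+\|\tilde z(0)\|^2+I+J\Big)+C_N\ep^2\cN .
\]
Lemmas \ref{Lac} and \ref{Ldual} finish the proof.
\end{proof}

The derivative estimates require no smallness.

\begin{lemma}\label{Lder}
Let $\mathcal B=\|\tilde W(0)\|_1^2+\cN_0$. Under \eqref{boot}, $\cN\le C(K,\mathcal B)\,\mathcal B$, where the constant is nondecreasing in $\mathcal B$ and does not depend on $N$.
\end{lemma}
\begin{proof}
In this proof $C'$ denotes constants depending on $K$ and $\mathcal B$. By the definition of $\cN_0$,
\[
\sup_t\|U\|^2+\int\big(\|(\psi,\tilde\theta,\tilde z)_x\|^2+\cM\big)dt\le C'\mathcal B .
\]

Let $y=(\ln v-\ln\bar v)_x$. From \eqref{pert},
\[
y_t=\big(\Sigma/\mu+\dot h\bar v_x/\bar v\big)_x,\qquad
(\mu y-\psi)_t=\pi_x+\dot h\big(\mu(\bar v_x/\bar v)_x-\bar u_x\big).
\]
Here $\pi_x=vp_v\,y+O_K(|\tilde\theta_x|+\ep w|U|)$ and $p_v<0$. Multiplying the second identity by $y$ and using the first, we get
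\[
\frac d{dt}\int\Big(\frac\mu2y^2-\psi y\Big)+\frac{\|y\|^2}{C_K}\le C_K\big(\|(\psi,\tilde\theta)_x\|^2+\cM\big).
\]
Thus $\sup\|\tilde v_x\|^2+\int\cG\,dt\le C'\mathcal B$, and $\|v_x\|\le C'$.

The momentum equation now gives
\[
\|\psi_t-\mu\psi_{xx}/v\|^2\le C_K\big(\cG+\|v_x\|^2\|\psi_x\|_\infty^2\big)\le C'\big(\cG+\|\psi_x\|\|\psi_{xx}\|\big).
\]
Testing with $\psi_{xx}$ yields $\sup\|\psi_x\|^2+\int\|\psi_{xx}\|^2dt\le C'\mathcal B$.

Write the temperature equation as $e_\theta\tilde\theta_t-(k\tilde\theta_x)_x=f$. By \eqref{small} and \eqref{react},
\[
\|f\|^2\le C_K\big(\cG+\|\psi_x\|_{L^4}^4\big),\qquad\text{so}\qquad \int\|f\|^2dt\le C'\mathcal B .
\]
Multiplication by $k\tilde\theta_t$, a variant of the multiplier used in \cite{LZ}, gives
\[
\frac12\frac d{dt}\|k\tilde\theta_x\|^2+\int ke_\theta\tilde\theta_t^2
=\int kf\tilde\theta_t+\int k\tilde\theta_x\big[k_v(u_x\tilde\theta_x-v_x\tilde\theta_t)+k_\theta(\bar\theta_t\tilde\theta_x-\bar\theta_x\tilde\theta_t)\big].
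\]
We have $\|u_x\|+\|v_x\|\le C'$ and
\[
\|\tilde\theta_x\|_\infty^2\le C_K\|\tilde\theta_x\|\,\|(k\tilde\theta_x)_x\|\le C_K\|\tilde\theta_x\|\big(\|\tilde\theta_t\|+\|f\|\big).
\]
So the right-hand side of the identity is at most $\frac12\int ke_\theta\tilde\theta_t^2+C'(\|\tilde\theta_x\|^2+\|f\|^2)$. This bounds $\sup\|\tilde\theta_x\|^2$ and $\int\|\tilde\theta_t\|^2dt$ by $C'\mathcal B$. Since now $\|k_x\|\le C'$, the equation gives the same bound for $\int\|\tilde\theta_{xx}\|^2dt$.

Finally, $\|D_x\|\le C'$, and hence $\|\tilde z_t-D\tilde z_{xx}\|^2\le C'(\cG+\|\tilde z_x\|\|\tilde z_{xx}\|)$. Testing with $\tilde z_{xx}$ completes the proof.
\end{proof}

The following lemma collects what we have proved.

\begin{lemma}\label{Lall}
Let the data satisfy \eqref{data}. There are constants $E_M$, depending only on $M$, and $C_*(M,K)$ with the following property. For every $N$ there is $\ep(M,K,N)>0$ such that, for $\ep\le\ep(M,K,N)$, assumption \eqref{boot} implies
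\[
\cN_0\le E_M,\qquad \cN\le C_*(M,K)\|\tilde W(0)\|_1^2 .
\]
\end{lemma}
\begin{proof}
Lemma \ref{Lent} gives $\cN_0\le C_M\|\tilde W(0)\|^2+C_N\ep\cN$. For small $\ep$ the last term is at most $1$, which proves the first bound. Thus $\mathcal B$ is bounded in terms of $M$. Insert the same inequality in Lemma \ref{Lder} and absorb the term $C_N\ep\cN$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
By the standard local theory, $H^1$ perturbations with $v,\theta$ bounded away from zero generate unique strong solutions. The existence time depends only on the $H^1$ norm and on these lower bounds. It is therefore enough to improve \eqref{boot} strictly on every interval $[0,t_1]$ where it holds.

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
The wave is given by Lemma \ref{Lprof}. Choose $K$ so that $\bar v,\bar\theta\in[2/K,K/2]$, and take $M=K$ and $N=1$. For $\ep\le\ep(M,K,1)$, Lemma \ref{Lall} gives $\cN\le C_*\delta^2$. If $\delta$ is small, independently of $\ep$, this and Sobolev's inequality improve both parts of \eqref{boot}. So the solution is global and satisfies \eqref{pt}. Estimate \eqref{main} follows from Lemma \ref{Lall} and \eqref{small}.

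By the equations, $(\psi,\tilde\theta,\tilde z)_t$ and $\tilde v_{xt}=\psi_{xx}+\dot h\bar v_{xx}$ belong to $L^2(\R^+\times\R)$. Thus $\|\tilde W_x\|^2$ and its time derivative are both integrable on $\R^+$, and $\|\tilde W_x(t)\|\to0$. Interpolation gives the convergence in $L^r$ for $r>2$. Finally, $|\dot h|\le C\ep\|\tilde z\|_\infty\to0$. This proves \eqref{lim}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
We use the following result of Jiang \cite{J} and Li and Liang \cite[Theorem 1.1]{LL} for the inert polytropic gas with constant $\mu$ and $\kappa$. If $(v_0-1,u_0,\theta_0-1)\in H^1$ and $v_0,\theta_0$ have positive lower bounds, then the solution is global and
\begin{equation}\label{LL}
K_1^{-1}\le v,\theta\le K_1,\qquad
\sup_{t\ge0}\|(v-1,u,\theta-1)\|_1^2+\int_0^\infty\|(u_x,\theta_x)\|_1^2dt\le K_1 .
\end{equation}
The constant $K_1$ depends only on the physical constants, the initial $H^1$ norm and the initial lower bounds.

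The inert system is invariant under
\[
(v,u,\theta)\mapsto\Big(\frac v{v_*},\frac{u-u_*}{\sqrt{\theta_*}},\frac\theta{\theta_*}\Big),\qquad
(t,x)\mapsto\Big(\frac{\theta_*t}{v_*},\sqrt{\theta_*}\,x\Big).
\]
Hence the same result holds uniformly around all constant states $(v_*,u_*,\theta_*)$ in the range of the wave. We proceed in three steps.

\medskip\noindent{\bf Step 1: choice of constants.}
Call a time $t_0$ \emph{good} if
\[
\|\tilde W(t_0)\|_1\le M_1,\qquad v(t_0),\theta(t_0)\ge M_1^{-1}.
\]
We choose $M_1\ge M$, depending only on $M$, so that $t_0$ is good whenever $\cN_0\le E_M$, $\|U(t_0)\|_\infty\le\delta_0$ and $\|U_x(t_0)\|\le1$. This is possible because $\cE+m\tilde z^2\ge|U|^2/C$ where $|U|\le\delta_0$. The time $0$ is good.

Given a good time $t_0$ and a point $x_0$, let $(v_*,u_*,\theta_*)$ be the value of the wave at $(t_0,x_0)$. Let $(v^\sharp,u^\sharp,\theta^\sharp)$ be the inert solution with data
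\[
(v^\sharp,u^\sharp,\theta^\sharp)(t_0)=\big(v_*v/\bar v,\ u_*+\psi,\ \theta_*\theta/\bar\theta\big)(t_0).
\]
These data differ from $(v_*,u_*,\theta_*)$ by at most $CM_1$ in $H^1$, and their lower bounds depend only on $M_1$. So \eqref{LL} holds for all these inert solutions with a single $K_1=K_1(M)$.

Set $K=2K_1$, and choose $N>2C_*(M,K)M^2$ so large that \eqref{boot} holds strictly at $t=0$. For small $\ep$, Lemma \ref{Lall} improves the bound on $\cN$ to $N/2$. Only the pointwise bounds remain.

\medskip\noindent{\bf Step 2: good times recur.}
Every interval of length $t_*$ in $[0,t_1]$ contains a time at which
\[
\|U_x\|^2\le N/t_*,\qquad \|U\|_\infty^4\le CN^2/t_* .
\]
For $t_*=t_*(M)$ large, such a time is good. Thus every $t\in[0,t_1]$ lies in $[t_0,t_0+t_*]$ for some good time $t_0$.

\medskip\noindent{\bf Step 3: local comparison.}
Fix $(t,x_0)$ and take $t_0$ from Step 2. Put
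\[
\Delta=(v-v^\sharp,u-u^\sharp,\theta-\theta^\sharp),\qquad \omega=e^{-|x-x_0|}.
\]
By \eqref{small}, $|\Delta(t_0,x)|\le C_M\ep|x-x_0|$. Subtracting the two systems gives $\Delta_{1t}=\Delta_{2x}$ and
\begin{align*}
\Delta_{2t}&=\Big(\frac{\mu\Delta_{2x}}{v}+O_K(\sigma|\Delta|)\Big)_x,\\
C_v\Delta_{3t}&=\Big(\frac{\kappa\Delta_{3x}}{v}+O_K(\sigma|\Delta|)\Big)_x+O_K\big(\sigma|\Delta_{2x}|+\sigma^2|\Delta|+\ep^2\big).
\end{align*}
Here $\sigma=1+\|(u_x,u_x^\sharp,\theta_x^\sharp)\|_\infty$. Multiply by $\omega\Delta$, use $|\omega_x|\le\omega$, and absorb the derivatives of $\Delta$ in the dissipation. The result is
\[
\frac d{dt}\int\omega\big(\Delta_1^2+\Delta_2^2+C_v\Delta_3^2\big)\le C_K\sigma^2\int\omega|\Delta|^2+C_K\ep^4 .
\]
By \eqref{boot} and \eqref{LL}, $\int_{t_0}^t\sigma^2\le C_M$. Gronwall's inequality gives $\int\omega|\Delta(t)|^2\le C_M\ep^2$. Since $\Delta(t)$ is bounded in $H^1(x_0-1,x_0+1)$ by $C_M$, interpolation yields
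\[
|\Delta(t,x_0)|\le C_M\sqrt\ep .
\]
For $\ep$ small in terms of $M$, it follows that
\[
\frac2{3K_1}\le v(t,x_0),\ \theta(t,x_0)\le\frac{3K_1}2 .
\]
This improves the pointwise part of \eqref{boot}. The solution is therefore global, and \eqref{pt}--\eqref{lim} follow as in the proof of Theorem \ref{T1}. \qed

\end{document}
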